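\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Rigorous Bounds on the Fluctuation-Dissipation Theorem Violation\\ in a Mean-Field Superspin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove lower bounds on the effective temperature $T_{\rm eff}$ of magnetic nanoparticles with infinite-range random couplings and N\'eel-Brown kinetics, without any ansatz for their aging. At all times and for any thermal history, the response at correlation $C$ close to 1 lies below a temperature-independent envelope, which is the Parisi-Toulouse law $\sqrt{1-C}$ up to a logarithmic factor. At long ages $T_{\rm eff}$ reaches at least $(1-q_\infty)T_g$, where $q_\infty$ is the correlation that is never lost. If memory is lost, $T_{\rm eff}/T$ therefore reaches at least $T_g/T$, which is 3.3 at $0.3\,T_g$. For broadly distributed barriers, a violation is proved at every $T\le T_g$ and at arbitrarily long ages, with no hypothesis on memory.
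\end{abstract}

\maketitle

Since the 1990s, the failure of the fluctuation-dissipation theorem (FDT) in aging systems has been described by an effective temperature $T_{\rm eff}$ \cite{CK93,CKP97}. Values well above the bath temperature $T$ were found in an atomic spin glass (SG) \cite{Herisson} and in simulations \cite{MPRR98,Kawamura03}. In a superspin glass (SSG), Komatsu \emph{et al.} reported that $T_{\rm eff}/T$ rises from 1 at the transition temperature $T_g$ to 6.5 at $0.3\,T_g$ \cite{Komatsu11}. Mean-field theory predicts that the response $\chi$, plotted against the correlation $C$, leaves the equilibrium line, varies as $\sqrt{1-C}$ at low temperature and ends at $\chi=1/T_g$ \cite{SZ82,CK94,PaT80,MPRR98,CGKV99}. These predictions, and their recent rederivation \cite{Kabashima26}, rest on a postulated hierarchy of time scales, and part of this picture has been questioned numerically \cite{Bernaschi20}. Rigorous work has addressed spherical spins \cite{BDG01}, the statics \cite{Lopatto26}, the equations of motion \cite{Dandi25} and \emph{upper} bounds on the violation \cite{CDK97}. To our knowledge, it has not been established that a glass of two-state moments must violate the FDT, or by how much.

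Here, we study this question in the infinite-range model of an SSG. Each of $N$ particles has a moment $\sigma_i=\pm1$ along its easy axis and a barrier $E_i\ge0$, drawn independently from a bounded distribution. The local field is $h_i=\sum_{j\ne i}J_{ij}\sigma_j+H_i$, where the $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $J^2/N$ and $H_i$ is a probe field. We set $k_{\rm B}=1$ and count time in attempt times. At each step, every moment reverses with the N\'eel-Brown probability $1/(1+e^{(E_i+\sigma_ih_i)/T})$. Equivalently,
\begin{equation}
\sigma_i(t+1)={\rm sgn}\,[h_i(t)+E_i\sigma_i(t)+T\zeta_i(t)],
\label{eq:model}
\end{equation}
where the $\zeta_i(t)$ are independent with density $1/[4\cosh^2(\zeta/2)]$. The initial moments are independent and unbiased. The temperature $T>0$ may depend on time, so that any cooling protocol is allowed.

At constant $T$, this dynamics obeys detailed balance for the weight $\prod_i\cosh[(h_i+E_i\sigma_i)/2T]$ \cite{DaiPra12}. Indeed, at $H=0$ this weight times the probability of a step $\sigma\to\sigma'$ is proportional to $\exp[\sum_i\sigma_i'(h_i+E_i\sigma_i)/2T]$, which is symmetric in $\sigma$ and $\sigma'$. For high barriers it becomes the Boltzmann weight of the Sherrington-Kirkpatrick (SK) model \cite{SK75}, whose transition is at $J$. We write $T_g=J$ throughout.

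The FDT connects the correlation $C(t,u)=N^{-1}\sum_i\langle\sigma_i(t)\sigma_i(u)\rangle$ with the response $R(t,u)=N^{-1}\sum_i\partial\langle\sigma_i(t)\rangle/\partial H_i(u)$ at $H=0$. The brackets include the disorder average, and $N\to\infty$ is taken at fixed times. Cross terms between particles vanish by gauge symmetry, so $C$ and $R$ also give the noise and the response of the total moment. In equilibrium, reversibility yields $2TR(t,u)=C(t,u+1)-C(t,u-1)$. The step response $\chi(t,t_{\rm w})=\sum_{u=t_{\rm w}}^{t-1}R(t,u)$ then obeys $T\chi=1-C$, up to the change of $C$ in one attempt, which is negligible for high barriers. We therefore define
\begin{equation}
T_{\rm eff}(t,t_{\rm w})=\frac{1-C(t,t_{\rm w})}{\chi(t,t_{\rm w})}.
\label{eq:Teff}
\end{equation}
This is the temperature read from a chord of the $\chi$ versus $C$ plot. The temperature read from the local slope is at least as large somewhere along that stretch of the plot.

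In this letter, we prove three bounds. The first holds for every pair of times $t_{\rm w}<t$. Let $\delta=\max_{t_{\rm w}\le u\le t}[1-C(t,u)]$, which is just $1-C(t,t_{\rm w})$ when the decay is monotonic, and let $\kappa=\sqrt{2/\pi}$. Then
\begin{subequations}
\label{eq:envelope}
\begin{align}
T_g\,\chi(t,t_{\rm w})&\le \kappa/(1-\delta),\label{eq:env1}\\
T_g\,\chi(t,t_{\rm w})&\le 2.6\sqrt{\delta\ln(5/\delta)}\quad\text{if }\delta\le1/6.\label{eq:env2}
\end{align}
\end{subequations}
The second concerns long ages. In terms of the permanent memory $q_\infty=\liminf_{t_{\rm w}\to\infty}\limsup_{t\to\infty}C(t,t_{\rm w})$, it reads
\begin{equation}
\limsup_{t_{\rm w}\to\infty}\ \sup_{t>t_{\rm w}}T_{\rm eff}(t,t_{\rm w})\ge(1-q_\infty)\,T_g.
\label{eq:ceiling}
\end{equation}
Both hold for any barrier distribution and any thermal history. The third applies at constant $T$ to broad barriers $E_i=w\epsilon_i$, where $\epsilon$ has a fixed bounded distribution without atoms. Choose $0<\epsilon_1<\epsilon_2$ such that the fractions $f={\rm Prob}(\epsilon>\epsilon_2)$ and $g={\rm Prob}(\epsilon_1<\epsilon<\epsilon_2)$ are positive, and take $t_{\rm w}=\lfloor e^{w\epsilon_1/T}\rfloor$ and $t=\lfloor e^{w\epsilon_2/T}\rfloor$. Then
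\begin{equation}
\liminf_{w\to\infty}\frac{T_{\rm eff}(t,t_{\rm w})}{T_g}\ge\frac{2g\,\Phi(-\lambda)}{\lambda f},\qquad\lambda=\frac{\kappa(1-f)}{f^2},
\label{eq:broad}
\end{equation}
where $\Phi$ is the standard normal distribution function.

Our starting point is the single-particle description of the limit $N\to\infty$ \cite{Eissfeller92,Dandi25},
\begin{align}
\sigma(t+1)={\rm sgn}\Big[&\eta(t)+J^2\sum_{u<t}R(t,u)\sigma(u)\nonumber\\
&+E\sigma(t)+T\zeta(t)\Big].
\label{eq:single}
\end{align}
The cavity field $\eta$ is a centered Gaussian process of covariance $J^2C$, independent of $E$, $\sigma(0)$ and $\zeta$. The sum is the reaction field. Self-consistency requires that $C(t,u)=\langle\sigma(t)\sigma(u)\rangle$ and that $R(t,u)$ be the response of $\langle\sigma(t)\rangle$ to a shift of $\eta(u)$. These conditions fix $C$ and $R$ step by step.

Equation~(\ref{eq:single}) follows from the state evolution theorem \cite{Bayati11,Montanari22}, which we use in the following form. Let the $y_i$ be independent copies of a variable $y$, and let $F_t(z(0),\dots,z(t-1);y)$ be Lipschitz functions. Define $z_i(t)=\sum_jJ_{ij}F_{t,j}-J^2\sum_{u<t}b_{tu}F_{u,i}$, where $F_{t,j}$ is $F_t$ evaluated on particle $j$. Let $\eta$ be a centered Gaussian process, independent of $y$, such that $\langle\eta(t)\eta(u)\rangle=J^2\langle F_tF_u\rangle$ and $b_{tu}=\langle\partial F_t/\partial\eta(u)\rangle$, with $F_t$ evaluated at $(\eta;y)$. Then, over any finite number of steps, particle averages of bounded Lipschitz functions of $(z_i,y_i)$ converge in probability to averages over $(\eta,y)$. (Reference~\cite{Montanari22} takes $y$ scalar and sub-Gaussian. A vector $y$ reduces to this case on rounding it to finitely many values.) If ${\rm sgn}\,x$ is replaced by $\tanh(x/\theta)$, Eq.~(\ref{eq:model}) is such an iteration, with $y=(E,\sigma(0),\zeta)$, $F_t=\sigma(t)$ and $b=R$.

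The smoothing can be removed. The average over $\zeta$ of $|{\rm sgn}(x+T\zeta)-\tanh[(x'+T\zeta)/\theta]|$ is at most $(|x-x'|+\theta)/2T$. The mean distance $d_t$ per particle between the two dynamics therefore obeys $d_{t+1}\le{\rm const}\,(\theta+\sqrt{d_t})$. The constant is independent of $N$, because the norm of the coupling matrix has a bounded second moment. Hence $d_t\to0$ as $\theta\to0$, uniformly in $N$. Since a field only shifts the noise, both at finite $N$ and in Eq.~(\ref{eq:single}) we have $R(t,u)=\langle\sigma(t)\tanh[\zeta(u)/2]\rangle/T(u)$. Thus $R$, like $C$, is a bounded correlation, and both pass to the limit by induction on $t$.

Although the couplings are frustrated, Eq.~(\ref{eq:single}) is monotonic. If $R\ge0$ up to time $t$, then $\sigma(t+1)$ is a nondecreasing function of $\sigma(0)$ and of every $\eta(u)$ and $\zeta(u)$, so that $R(t+1,u)\ge0$. By induction, $R\ge0$ at all times.

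To obtain Eq.~(\ref{eq:envelope}), we isolate a tunable part of the fluctuations, in the spirit of the comparison of clones of an aging system \cite{BBM96}. Fix $p\in[0,1]$, and write $\eta=\eta_0+\eta_1$ with independent centered Gaussian parts of covariances $J^2(C-\Delta)$ and $J^2\Delta$. An observer is told $E$ and $\eta_0$. With probability $1-p$, decided by an independent coin, the observer is also told $\sigma(0)$ and all the $\zeta(u)$. Call this information $\mathcal G$, let $m(t)=\langle\sigma(t)|\mathcal G\rangle$, and define
\begin{equation}
\Delta(t,u)=\big\langle[\sigma(t)-m(t)]\,[\sigma(u)-m(u)]\big\rangle.
\label{eq:Delta}
\end{equation}
This definition is recursive and starts from $\Delta(0,0)=p$. It can always be continued, because $\sigma(t+1)$ involves $\eta$ only up to time $t$, and because $\Delta$ and $C-\Delta=\langle mm\rangle$ are both positive semidefinite. We need three properties of $\Delta$.

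First, $\Delta(t,u)\ge0$. We recall that a family of variables is called associated if any two bounded nondecreasing functions of it have a nonnegative covariance. Gaussian vectors with nonnegative covariances are associated \cite{Pitt82}. So are independent variables, and unions of independent associated families \cite{Esary67}. If $\Delta\ge0$ up to time $t$, the variables not fixed by $\mathcal G$ are thus associated up to that time. The moments up to time $t+1$ are nondecreasing functions of them, which completes the induction.

Second, $D=\Delta(t,t)$ takes every value in $[0,1]$ as $p$ varies. For $p=0$, induction gives $\eta_1=0$ and $D=0$. For $p=1$, it gives $\eta_0=0$ and, by spin reversal symmetry, $m=0$. In that case $\Delta=C$ and $D=1$. In particular, $C\ge0$, and this holds separately for each value of $E$. Continuity in $p$ also follows by induction. Indeed, $\langle m(t)m(u)\rangle$ is the overlap of two copies that are independent given $\mathcal G$. Their Gaussian fields have covariances continuous in $p$, and ties in Eq.~(\ref{eq:single}) have probability zero.

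Third, we have $D-\Delta(t,u)=\langle[\sigma(t)-m(t)][\sigma(t)-\sigma(u)]\rangle$. The first factor is at most 2 in absolute value, and $\langle|\sigma(t)-\sigma(u)|\rangle=1-C(t,u)$. Therefore
\begin{equation}
\Delta(t,u)\ge D-2[1-C(t,u)].
\label{eq:lower}
\end{equation}

For $D>0$, the variable $Z=\eta_1(t)/(J\sqrt D)$ is standard normal and independent of $\mathcal G$. Once averaged over $\zeta$, the moment $\sigma(t)$ is a smooth function of $\eta$. Gaussian integration by parts then gives the sum rule
\begin{equation}
J\sum_{u<t}R(t,u)\Delta(t,u)=\sqrt D\,\langle\sigma(t)Z\rangle,
\label{eq:sumrule}
\end{equation}
in which every term on the left is nonnegative. For $p=1$ the left side is the sum of $RC$ familiar from the mean-field expression of the energy \cite{CK94}. It is at least $J(1-\delta)\chi(t,t_{\rm w})$, while the right side is at most $\langle|Z|\rangle=\kappa$. This proves Eq.~(\ref{eq:env1}).

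For small $D$, the moment is nearly fixed by $\mathcal G$ and can correlate only weakly with $Z$. We quantify this by a version of the level-one inequality \cite{ODonnell14}. Given $\mathcal G$, let $a_\pm$ be the probability that $\sigma(t)=\pm1$, and let $\mu_\pm$ be the mean of $Z$ on that event. Set $v=4a_+a_-=1-m(t)^2$ and $b=\langle\sigma(t)Z|\mathcal G\rangle=\pm2a_\pm\mu_\pm$. Jensen's inequality gives $e^{s\mu_\pm}\le e^{s^2/2}/a_\pm$ for all $s$, hence $\mu_\pm^2\le2\ln(1/a_\pm)$. It follows that
\begin{equation}
\frac{b^2}{v}=\sum_\pm a_\pm\mu_\pm^2\le2\sum_\pm a_\pm\ln\frac1{a_\pm}\le\frac v2\ln\frac{30}{v}.
\end{equation}
In the last step we wrote the sum as $(v/4)\ln(4/v)+\sum_\pm a_\pm^2\ln(1/a_\pm)$, and used $a_\pm^2\ln(1/a_\pm)\le v/4$ and $4e^2<30$. Since $\langle v\rangle=D$, the Cauchy-Schwarz inequality and the concavity of $v\ln(30/v)$ yield
\begin{equation}
\langle\sigma(t)Z\rangle\le D\sqrt{\tfrac12\ln(30/D)}.
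\label{eq:level1}
\end{equation}
We now choose $p$ such that $D=6\delta$. By Eq.~(\ref{eq:lower}), $\Delta(t,u)\ge4\delta$ for $t_{\rm w}\le u\le t$. Equations~(\ref{eq:sumrule}) and (\ref{eq:level1}) then give $4\delta J\chi\le(6\delta)^{3/2}[\frac12\ln(5/\delta)]^{1/2}$. This is Eq.~(\ref{eq:env2}), since $3\sqrt3/2<2.6$.

We turn to Eq.~(\ref{eq:ceiling}). For a finite row vector $\alpha$ indexed by time, let $\|\alpha\|^2=\sum_{u,u'}\alpha_uC(u,u')\alpha_{u'}$. Consider $\varphi=\sum_u\alpha_u\sigma(u)$ and $\psi=\sum_u(\alpha R)_u\eta(u)$. Integration by parts gives $\langle\varphi\psi\rangle=\langle\psi^2\rangle$, so that $\langle\psi^2\rangle\le\langle\varphi^2\rangle$. In other words,
\begin{equation}
\|\alpha\,JR\|\le\|\alpha\|.
\label{eq:contraction}
\end{equation}
In a stationary state this is the stability condition $J|\chi(\omega)|\le1$ \cite{SZ82}. An aging system has no Fourier modes, and we use a random walk backward in time instead.

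Suppose that $q_\infty<1$, as otherwise there is nothing to prove, and fix $c$ with $q_\infty<c<1$. Let $\tau(t)$ be the last time before $t$ at which $C(t,\tau)\le c$. By the definition of $q_\infty$, it exists for large $t$ and tends to infinity with $t$. We claim that
\begin{equation}
\liminf_{t\to\infty}\,T_g\,\chi(t,\tau(t))\le1.
\label{eq:plateau}
\end{equation}
If not, there are $x>1$ and $u_0$ such that $J\chi(u,\tau(u))\ge x$ for all $u\ge u_0$. Let a walker jump from $u$ to $u'\in[\tau(u),u-1]$ with probability $P(u,u')=R(u,u')/\chi(u,\tau(u))$. Because $R\ge0$, this is a Markov chain, and $JR\ge xP$ entry by entry. Fix an integer $K$. Start two independent walkers $S_k$ and $S'_k$ from a time $t$ so large that $K$ jumps cannot take them below $u_0$. By Eq.~(\ref{eq:contraction}), row $t$ of $(JR)^k$ has norm at most 1, so the scalar product of two such rows is at most 1. Since $C\ge0$, we obtain
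\begin{equation}
x^{k+K}\langle C(S_k,S'_K)\rangle\le1\qquad(0\le k\le K),
\label{eq:walk}
\end{equation}
where the average is over the walkers.

On the other hand, $S_K\le S'_K$ with probability at least $1/2$. In that case either $S_K=S'_K$, or $S_{k+1}<S'_K\le S_k$ for some $k<K$. In the second situation $\tau(S_k)<S'_K\le S_k$, so that $C(S_k,S'_K)>c$. In both situations $\sum_{k=0}^KC(S_k,S'_K)\ge c$. Together with Eq.~(\ref{eq:walk}), this gives $c/2\le(K+1)x^{-K}$, which is false for large $K$. Equation~(\ref{eq:plateau}) is thus proved. As $1-C(t,\tau(t))\ge1-c$, letting $c$ decrease to $q_\infty$ gives Eq.~(\ref{eq:ceiling}).

Equations~(\ref{eq:envelope}) and (\ref{eq:ceiling}) force a violation only if the system decorrelates enough. For broad barriers this can be proved, and it leads to Eq.~(\ref{eq:broad}). Below, $o(1)$ refers to $w\to\infty$. Until a particle first reverses, its reaction field is parallel to $\sigma(0)$, because $R\ge0$. The probability of a first reversal at step $u$ is therefore at most $\langle e^{-[E+\sigma(0)\eta(u)]/T}\rangle=e^{-E/T+J^2/2T^2}$. Summing over $u$, we find that with probability $1-o(1)$ a particle with $\epsilon>\epsilon_1$ is blocked up to $t_{\rm w}$, and one with $\epsilon>\epsilon_2$ is blocked up to $t$. The other particles have nonnegative correlations, so $C\ge f-o(1)$ uniformly for times up to $t$.

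We apply Eq.~(\ref{eq:sumrule}) with $p=1$ at any time $u\le t$. Particles with $\epsilon>\epsilon_2$ contribute $o(1)$ to its right side, since $\sigma(0)$ is independent of $\eta$. The rest contribute at most $\kappa(1-f)$. Hence
\begin{equation}
J\chi(u,0)\le\lambda f+o(1)\qquad(u\le t).
\label{eq:total}
\end{equation}
For any fixed $\lambda'>\lambda$ and large $w$, the reaction field at time $u$ is then at most $\lambda'JC(t,u)$.

Now take a particle with $\epsilon_1<\epsilon<\epsilon_2$ and, say, $\sigma(0)=+1$. Compare it with a particle $\tilde\sigma$ that has the same barrier, noise and initial value but no reaction field. By monotonicity, $\sigma(t)\le\tilde\sigma(t)$ if $\tilde\sigma$ is driven by the shifted field $\eta(u)+\lambda'JC(t,u)$. Without the shift, $\tilde\sigma$ forgets its initial value as soon as $|\eta+T\zeta|>E$. Given $\eta$, this happens independently at each step with probability at least $1/(1+e^{E/T})\gg1/t$. By symmetry, the event $\tilde\sigma(t)=-1$ then has probability $1/2-o(1)$.

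The shift multiplies the Gaussian measure by $e^{\lambda'Z-\lambda'^2/2}$, with $Z=\eta(t)/J$. Among events of a given probability, the one that receives the least weight is of the form $Z<{\rm const}$. Therefore $\sigma(t)=-1$ with probability at least $\Phi(-\lambda')-o(1)$. Since this particle was still blocked at $t_{\rm w}$, we conclude that $1-C(t,t_{\rm w})\ge2g\,\Phi(-\lambda')-o(1)$. Dividing by $\chi(t,t_{\rm w})\le\chi(t,0)$, using Eq.~(\ref{eq:total}) and letting $\lambda'\to\lambda$ proves Eq.~(\ref{eq:broad}).

We now compare these bounds with earlier results. Equation~(\ref{eq:env2}) is the square-root master curve of the Parisi-Toulouse approximation \cite{PaT80,MPRR98,CGKV99}, obtained here as an inequality with an extra logarithm. At low temperature, it forces a plot that starts on the line $T\chi=\delta$ to leave it before $\delta/\ln(5/\delta)$ exceeds $6.8\,(T/T_g)^2$. Equation~(\ref{eq:plateau}) shows that any limiting curve $\chi(C)$ lies below $1/T_g$ for $C>q_\infty$. This constant is the predicted field-cooled susceptibility, and it cannot be lowered if the system equilibrates just above $T_g$. The proofs of these two bounds are unchanged if $E$ is redrawn at each step from the values $0$ and $\infty$. They therefore also cover heat-bath dynamics of the SK model with an arbitrarily small fraction of the spins updated per step.

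According to Eq.~(\ref{eq:ceiling}), the FDT can hold at long ages below $T_g$ only if a correlation $q_\infty\ge1-T/T_g$ is kept forever. Under weak ergodicity breaking, $q_\infty=0$, and the bound on $T_{\rm eff}/T$ rises from 1 at $T_g$ to 3.3 at $0.3\,T_g$. If in addition the plot follows the equilibrium line down to $C=q$, its aging part has a mean temperature of at least $q/[1/T_g-(1-q)/T]$. With the Parisi value $q\simeq0.86$ at $0.3\,T_g$ \cite{Kabashima26}, this is about $5\,T$. These figures are of the same order as the value 6.5 reported for the ferrofluid \cite{Komatsu11}. Equation~(\ref{eq:broad}) needs no such hypotheses. Its right side tends to $\sqrt{\pi/2}\simeq1.25$ when $f\to1$ and $g/(1-f)\to1$, and it already exceeds 1 for $f=0.9$ and $g=0.098$. The FDT is thus violated at every $T\le T_g$, at ages that diverge with $w$, and $T_{\rm eff}/T$ grows at least as $1/T$ on cooling.

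Some caution is needed, however. The model has equal moments and infinite-range couplings, and nothing is proved here for dipolar couplings in three dimensions. The experiment of Ref.~\cite{Komatsu11} measures a spectral ratio at $\omega t_{\rm w}\sim10^3$--$10^5$, whereas Eq.~(\ref{eq:Teff}) involves an appreciable decay of $C$. Our bounds do not explain a violation at such high frequencies. The violation in Eq.~(\ref{eq:broad}) comes from particles blocked in random orientations by the quench. It persists somewhat above $T_g$ and is not by itself a signature of the transition. Finally, we have not determined $q_\infty$, which may be nonzero \cite{Bernaschi20}, and we do not know whether the logarithm in Eq.~(\ref{eq:env2}) is necessary.

In conclusion, we have shown that the response of a mean-field SSG is limited by its interactions, whatever the temperature, the barriers and the thermal history. Decorrelation below $T_g$ must then violate the FDT, with an effective temperature that reaches at least $(1-q_\infty)T_g$, and for broad barriers the violation is proved outright. Whether the limiting response actually attains $1/T_g$ remains to be established.

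\end{document}
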